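\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm,hyperref}
\renewcommand{\imath}{\mathrm{i}}
\renewcommand{\phi}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\bm{\Gamma}}
\newcommand{\re}[1]{\langle #1\rangle}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\large M\"obius involutions and the Baxter $\QQ$-operator\\[3pt]
for BC-type open $SL(2,\mathbb{C})$ spin chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Kotikov and Antonenko have shown that the general transfer matrices of the one-boundary and two-boundary open $SL(2,\mathbb{C})$ spin chains are two-parameter Baxter operators, and that they factorize into one-parameter ones. We give a simpler proof of this theorem.

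The factorization comes from one M\"obius change of variable per site. The same change of variable shows that the two factors commute. They form bounded, mutually adjoint families, so Fuglede's theorem gives the commutativity of all $\QQ$-operators. The Baxter equations reduce to one product of numerical triangular matrices. The general Yang--Baxter and reflection equations are not used.
\end{abstract}

\tableofcontents

\section{Introduction}

The open $SL(2,\mathbb{C})$ chain of BC type consists of $n$ noncompact spins with an integrable interaction at one or both ends. Its Hilbert space is $\mathrm{L}^2(\mathbb{C}^n)$. Each site carries the principal series representation of spin $s$ and the operator
\[
L(u)=\mat{u+s+z\partial&-\partial\\ z^2\partial+2sz&u-s-z\partial}.
\]
In Sklyanin's formalism \cite{Skl} the ends are described by the matrices
\[
K_-(u)=\mat{\gamma(g-\frac12)&u-\frac12\\[2pt] \gamma^2(u-\frac12)&\gamma(g-\frac12)},\qquad
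K_+(u)=\mat{\tilde\gamma(\tilde g-\frac12)&-u-\frac12\\[2pt] -\tilde\gamma^2(u+\frac12)&\tilde\gamma(\tilde g-\frac12)},
\]
and the integrals of motion are generated by
\begin{equation}\label{t}
t(u)=\tr\bigl[K_+(u)\,L_n(u)\cdots L_1(u)\,K_-(u)\,L_1(u)\cdots L_n(u)\bigr].
\end{equation}
This is the two-boundary chain. In the one-boundary chain $K_+$ is the unit matrix. We treat the two models together.

Baxter operators for noncompact chains are integral operators, first found by the method of Pasquier and Gaudin \cite{PG}. See \cite{DKM} for the closed $SL(2,\mathbb{C})$ chain and \cite{DKM2} for the open $SL(2,\mathbb{R})$ chain with $K_\pm=1$. They also arise as factors of transfer matrices with an infinite-dimensional auxiliary space \cite{Der,DM06}. The reflection operator of the present model was constructed in \cite{ABDV}. Related results on the open XXZ and BC Toda chains are in \cite{CVW,BDK}.

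For the chain \eqref{t}, Kotikov and Antonenko \cite{KA} proved that the general transfer matrix is a Baxter operator in each of its two parameters and that it factorizes. Their proof has three parts. Commutativity follows from Sklyanin's argument, whose inputs are the general Yang--Baxter equation \cite{DM09}, the general reflection equation \cite{ADV}, unitarity and crossing unitarity. The Baxter equations rest on six operator-valued triangularity relations. The factorization needs either a series of trace identities and an induction, or four star-triangle transformations and a delta-function identity at every site.

We prove the same statements, with the same coefficients, by starting from the factorization. For explicit operators $A(x)$ and $B(y)$ we show that
\begin{equation}\label{key}
-[x+y]\,\QQ(x;y)=B(y)A(x)=A(x)B(y).
\end{equation}
With two boundaries, both equalities are changes of variables in absolutely convergent integrals. With one boundary, each needs in addition a single beta integral at the free end. Since $B$ is adjoint to $A$, the commutativity of the $\QQ$-operators then follows with no further computation. The relations with $t(u)$ have to be checked for $A$ alone.

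Several ingredients are known. The change of variable expresses the invariance of the cross-ratio under double transpositions, a standard tool for conformal four-point integrals \cite{DHSS}, \cite[Section~3.11]{BS}. The operators $A$ and $B$ are, up to normalization, the one-parameter operators of \cite{KA}, and the one-site case of \eqref{row} is the block identity obtained there diagrammatically. Section~\ref{s:t} uses the permutations of parameters of \cite{DM09,ABDV}, and Section~\ref{s:bax} uses the triangular gauge of \cite{PG,DKM2}. We derive what we need from these works, apart from the classical facts of Section~\ref{s:rep}. The separation of variables, treated in a further section of \cite{KA}, is a different problem and is not considered here.

Section~\ref{s:rep} fixes the notation and Section~\ref{s:model} states the theorem. Section~\ref{s:fact} proves the factorization, and Section~\ref{s:Q} the three properties of a Baxter operator. Convergence is checked in the Appendix.

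\section{Principal series representations of $SL(2,\mathbb{C})$}\label{s:rep}

An index is a pair $\alpha=(\alpha,\bar\alpha)$ of complex numbers. An integer added to an index is added to both components, and $e=(1,0)$. We put
\[
[\alpha]=\alpha\bar\alpha,\qquad \re{\alpha}=\tfrac12\operatorname{Re}(\alpha+\bar\alpha),\qquad \alpha^\star=(\bar\alpha^*,\alpha^*),
\]
and, for $\alpha-\bar\alpha\in\mathbb{Z}$,
\[
[z]^\alpha=z^\alpha\bar z^{\bar\alpha},\qquad
\GG(\alpha)=\frac{\Gamma(\alpha)}{\Gamma(1-\bar\alpha)},\qquad
c(\alpha)=\frac{[\imath]^\alpha\,\GG(\alpha+1)}{\pi}.
\]
Thus $[z]^\alpha$ has modulus $|z|^{2\re\alpha}$ and complex conjugate $[z]^{\alpha^\star}$. Writing $\GG(\alpha,\beta)=\GG(\alpha)\GG(\beta)$, we have
\begin{equation}\label{gam}
\GG(\alpha+1)=-[\alpha]\,\GG(\alpha),\qquad \GG(\alpha,1-\alpha)=[-1]^\alpha,\qquad c(\alpha+e)=\imath(\alpha+1)\,c(\alpha).
\end{equation}
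The operator $[\hat p]^\alpha$ has kernel $c(\alpha)[z-w]^{-1-\alpha}$. One has $[\hat p]^0=1$, and $[\hat p]^{1-2s}$ intertwines the representations of spins $s$ and $1-s$ \cite{GGV}. The complex beta integral, or star-triangle relation \cite[Appendix~A]{DKM}, reads
\begin{equation}\label{star}
\int \dd^2m\prod_{i=1}^3[m-z_i]^{\alpha_i}
=\frac{\pi\,[z_{12}]^{-1-\alpha_3}[z_{31}]^{-1-\alpha_2}[z_{23}]^{-1-\alpha_1}}{\GG(-\alpha_1,-\alpha_2,-\alpha_3)},
\qquad \sum_i\alpha_i=-2,
\end{equation}
where $z_{ij}=z_i-z_j$. Reversing a set of differences whose indices add up to $-2$ produces no sign.

Fix $\sigma\in\{0,\frac12\}$. The indices $s,g,\tilde g$ and the spectral parameters $x,y$ all satisfy $\alpha-\bar\alpha\in\mathbb{Z}+\sigma$. The first three also satisfy the unitarity condition $\alpha^\star=1-\alpha$. The numbers $\gamma,\tilde\gamma$ are nonzero, and their antiholomorphic partners are their complex conjugates. \emph{A prime always denotes the substitution}
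\[
(s,g,\tilde g)\to(1-s,\,1-g,\,1-\tilde g).
\]

Our kernels are integrals of products of powers. Paired with test functions, they converge absolutely when the spectral parameters lie in the \emph{strip} $-\frac12<\re x<0$. Elsewhere the operators and their products are defined by meromorphic continuation of the kernels as distributions.

This continuation exists by resolution of singularities \cite{At}. Locally the integrand becomes a smooth function times $\prod_j[\zeta_j]^{\lambda_j}$, with $\lambda_j$ affine in the parameters. The distribution $[\zeta]^\lambda$ has only simple poles, located where $\lambda$ and $\bar\lambda$ are both negative integers \cite{GGV}. Holomorphic derivatives and polynomial factors do not change the $\bar\lambda_j$, so the integrals they produce are again meromorphic. We may therefore integrate by parts for generic parameters and then pass to the limit in the resulting identity. The same holds in the antiholomorphic sector.

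\section{$SL(2,\mathbb{C})$ spin chain of BC type}\label{s:model}

Introduce the boundary weights
\[
\phi_x(z)=[z+\gamma]^{x-g}[z-\gamma]^{x+g-1},\qquad
\psi_x(z)=[z+\tilde\gamma]^{\tilde g-x-1}[z-\tilde\gamma]^{-x-\tilde g}.
\]
Note that $\psi_x$ is $\phi_{-x}$ with $(\gamma,g)$ replaced by $(\tilde\gamma,1-\tilde g)$. The general transfer matrix of \cite{KA}, where $x,y$ are called $x_+,x_-$, is
\begin{equation}\label{Qdef}
\QQ(x;y)=\tr_0\bigl[\mathbb{K}_+\,\mathbb{R}_{n0}\cdots\mathbb{R}_{10}\,\mathbb{K}_-\,\mathbb{R}_{10}\cdots\mathbb{R}_{n0}\bigr],
\end{equation}
where
\begin{gather*}
\mathbb{R}_{k0}=\mathbb{P}_{k0}\,[z_{k0}]^{y-s}\,[\hat p_k]^{x-s}\,[\hat p_0]^{y+s-1}\,[z_{k0}]^{x+s-1},\\
\mathbb{K}_-=\phi'_y(z_0)\,[\hat p_0]^{x+y-1}\,\phi_x(z_0),\qquad
\mathbb{K}_+=\psi_x(z_0)\,[\hat p_0]^{-x-y-1}\,\psi'_y(z_0).
\end{gather*}
Here $\mathbb{P}_{k0}$ exchanges $z_k$ and $z_0$, and $\tr_0$ integrates the kernel over the diagonal in the variable $z_0$. For one boundary $\mathbb{K}_+=1$. In the results, the two models differ only through three coefficients:
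\[
\begin{array}{l|ccc}
&\kappa_+(x)&\kappa_-&\mathcal N\\ \hline
\text{one boundary}&\imath/2&2\imath&[1-2s]\\[4pt]
\text{two boundaries}&-\tilde\gamma^2(x+\tilde g)(x+1-\tilde g)&-1&
\dfrac{[1-2s]}{[2\tilde\gamma]^2\,[\tilde g-s]\,[1-s-\tilde g]}
\end{array}
\]
Put $\Delta_\pm(x,y)=\dfrac{x+y\pm1}{x+y}\,\delta_\pm(x)$, where
\begin{align*}
\delta_+(x)&=(-1)^n\,\frac{2x-1}{2x}\,\kappa_+(x),\\
\delta_-(x)&=(-1)^n\,\frac{2x+1}{2x}\,\kappa_-\,\gamma^2(x-g)(x+g-1)\bigl((x-s)(x+s-1)\bigr)^{2n}.
\end{align*}

\medskip\noindent\textbf{Theorem} (Kotikov and Antonenko \cite{KA})\textbf{.} {\itshape For both chains and all $n\ge1$:
\begin{itemize}
\item $\QQ$ commutes with the transfer matrix,
\begin{equation}\label{Qt}
\QQ(x;y)\,t(u)=t(u)\,\QQ(x;y);
\end{equation}
\item the $\QQ$-operators form a commutative family,
\begin{equation}\label{QQ}
\QQ(x_1;y_1)\,\QQ(x_2;y_2)=\QQ(x_2;y_2)\,\QQ(x_1;y_1);
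\end{equation}
\item the Baxter equation holds in each parameter,
\begin{equation}\label{Bax}
\begin{aligned}
\QQ(x;y)\,t(x)&=\Delta_+(x,y)\,\QQ(x+e;y)+\Delta_-(x,y)\,\QQ(x-e;y),\\
t(y)\,\QQ(x;y)&=\Delta_+(y,x)\,\QQ(x;y+e)+\Delta_-(y,x)\,\QQ(x;y-e);
\end{aligned}
\end{equation}
\item with $Q_+(x)=\QQ(x;1-s)$ and $Q_-(y)=\QQ(s;y)$,
\begin{equation}\label{fact}
\QQ(x;y)=\frac{[x+1-s]\,[y+s]}{\mathcal N\,[x+y]}\;Q_-(y)\,Q_+(x).
\end{equation}
\end{itemize}
The antiholomorphic counterparts of \eqref{Qt} and \eqref{Bax} hold as well.}

\medskip
Formula \eqref{fact} presupposes that $\mathcal N$ is finite and nonzero. This means $s\ne\frac12$ and, for two boundaries, $\tilde g\ne s,1-s$.

\section{Factorization of the transfer matrix}\label{s:fact}

\subsection{The M\"obius involution}

Let $q_1,\dots,q_4$ be distinct points, numbered modulo $4$, and let $\sum_i\alpha_i=-2$. Then
\begin{equation}\label{inv}
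\int\dd^2m\prod_{i=1}^4[m-q_i]^{\alpha_i}
=\Bigl[\frac{q_{12}}{q_{43}}\Bigr]^{\alpha_1+\alpha_2+1}
\Bigl[\frac{q_{14}}{q_{23}}\Bigr]^{\alpha_1+\alpha_4+1}
\int\dd^2m\prod_{i=1}^4[m-q_{i+2}]^{\alpha_i}.
\end{equation}
Indeed, a double transposition preserves the cross-ratio, so some $\tau\in SL(2,\mathbb{C})$ sends every $q_i$ to $q_{i+2}$. If $j(m)$ is the denominator of $\tau(m)$, then
\[
\tau(m)-\tau(q)=\frac{m-q}{j(m)\,j(q)},\qquad \dd^2\tau(m)=[j(m)]^{-2}\,\dd^2m .
\]
Substitute $m\to\tau(m)$ on the left of \eqref{inv}. The powers of $j(m)$ cancel, leaving the integral on the right times $\prod_i[j_{i+2}]^{-\alpha_i}$, where $j_i=j(q_i)$. The difference formula, applied to pairs of the $q_i$, gives
\[
j_1j_3=j_2j_4=-1,\qquad q_{12}/q_{43}=-j_1j_2,\qquad q_{14}/q_{23}=j_1/j_2 .
\]
So this product and the prefactor in \eqref{inv} both equal $[-1]^{\alpha_1+\alpha_2}[j_1]^{\alpha_1-\alpha_3}[j_2]^{\alpha_2-\alpha_4}$.

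\subsection{Factorization of the kernel}\label{s:ker}

The tuples $\bm z,\bm m,\bm w$ are numbered from $1$ to $n$, and $\bm a,\bm b$ from $0$ to $n$. Put
\[
Y_x(\bm w|\bm b)=\prod_{k=1}^n[w_k-b_{k-1}]^{s-x-1}[w_k-b_k]^{s+x-1},\qquad
D(\bm b)=\prod_{k=1}^n[b_{k-1}-b_k]^{1-2s}.
\]
The operator $\mathbb{R}_{k0}$ has kernel
\[
\mathbb{R}(z,a|w,b)=\pm\,c(x-s)\,c(y+s-1)\,[z-b]^{-s-y}[z-a]^{y-s}[w-a]^{s-x-1}[w-b]^{s+x-1},
\]
with a constant sign, which occurs $2n$ times in \eqref{Qdef}. Hence the kernel of $\QQ(x;y)$ is
\begin{equation}\label{Qker}
\nu\int\mathbb{K}_+(b_n|a_n)\,\mathbb{K}_-(a_0|b_0)\;
Y'_y(\bm z|\bm a)\,Y_{-x}(\bm m|\bm a)\,Y'_{-y}(\bm m|\bm b)\,Y_x(\bm w|\bm b).
\end{equation}
Here $\nu=\bigl(c(x-s)c(y+s-1)\bigr)^{2n}$, and an integral with no measure shown is taken over $\bm a,\bm m,\bm b$.

Define $A(x)$ by the kernel
\begin{equation}\label{A}
c(x-s)^{2n}\,\rho(\bm z)\int\dd\bm b\;G_x(\bm z|\bm b)\,D(\bm b)\,Y_x(\bm w|\bm b),
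\qquad
\rho(\bm z)=\frac{\prod_{k=1}^{n-1}[z_k-z_{k+1}]^{1-2s}}{\phi_s(z_1)},
\end{equation}
where
\[
G_x(\bm z|\bm b)=\phi_x(b_0)[z_1-b_0]^{s-x-1}\cdot\prod_{k=1}^{n-1}[z_k-b_k]^{s+x-1}[z_{k+1}-b_k]^{s-x-1}\cdot C_x(z_n,b_n).
\]
Let $B(y)=\chi_y\,A'(y)^\top$, where $\top$ transposes the kernel. The end factor and the sign are
\[
\begin{array}{lll}
\text{one boundary:}& C_x(z,b)=\pi\,c(x+s-1)\,\delta^2(z-b),&\chi_y=[-1]^{y-s};\\[4pt]
\text{two boundaries:}& C_x(z,b)=\dfrac{[z-b]^{s+x-1}\,\psi_x(b)}{\pi\,\psi_{-s}(z)},&\chi_y=1.
\end{array}
\]
Priming inverts each of $D$, $\rho$ and $\psi_{-s}$. So the kernel of $B(y)A(x)$ is
\begin{equation}\label{BA}
\chi_y\,\nu\int Y'_y(\bm z|\bm a)\,G'_y(\bm m|\bm a)\,\frac{D(\bm b)}{D(\bm a)}\,G_x(\bm m|\bm b)\,Y_x(\bm w|\bm b).
\end{equation}

We prove \eqref{key} for $x,y$ in the strip. By Appendix~\ref{a:bound}, the operator \eqref{A} is bounded there, even when its integrand is replaced by the modulus. So the integrals for $BA$ and $AB$ converge absolutely for almost all $\bm z,\bm w$. Each transformation used to prove \eqref{key} applies also to the moduli of the integrands. This gives the absolute convergence of \eqref{Qker} and justifies all changes in the order of integration.

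Apply \eqref{inv} to each $m_k$ in \eqref{Qker}, with the points $(a_{k-1},a_k,b_k,b_{k-1})$ and the indices $(s+x-1,\,s-x-1,\,-s-y,\,y-s)$. The prefactor is
\[
\Bigl[\frac{a_{k-1}-a_k}{b_{k-1}-b_k}\Bigr]^{2s-1}\Bigl[\frac{a_{k-1}-b_{k-1}}{a_k-b_k}\Bigr]^{x+y}.
\]
Its second part telescopes, and therefore
\begin{equation}\label{row}
\Bigl[\frac{a_n-b_n}{a_0-b_0}\Bigr]^{x+y}\int\dd\bm m\;Y_{-x}(\bm m|\bm a)\,Y'_{-y}(\bm m|\bm b)
=\frac{D(\bm b)}{D(\bm a)}\int\dd\bm m\;Y'_y(\bm m|\bm a)\,Y_x(\bm m|\bm b).
\end{equation}
For two boundaries, \eqref{gam} gives
\[
-[x+y]\,\mathbb{K}_+(b_n|a_n)\,\mathbb{K}_-(a_0|b_0)
=\frac{\phi'_y(a_0)\,\psi'_y(a_n)\,\phi_x(b_0)\,\psi_x(b_n)}{\pi^2}\,\Bigl[\frac{a_n-b_n}{a_0-b_0}\Bigr]^{x+y}.
\]
Thus \eqref{row} turns $-[x+y]$ times \eqref{Qker} into \eqref{BA}. This is the first equality in \eqref{key}.

For one boundary we have $a_n=b_n=:\xi$ in \eqref{Qker}, so $m_n$ has only three neighbours. With $\omega=\pi^2\chi_y\,c(x+s-1)\,c(y-s)$, formulas \eqref{star} and \eqref{gam} give
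\begin{multline}\label{end}
-[x+y]\,c(x+y-1)\int\dd^2m\,[m-a]^{s+x-1}[m-b]^{y-s}[m-\xi]^{-x-y-1}\\
=[a-b]^{x+y}\cdot\omega\,[\xi-a]^{s-y-1}[\xi-b]^{-s-x}.
\end{multline}
Take $a=a_{n-1}$, $b=b_{n-1}$, and rename $\xi$ as $m_n$. The expression after the dot is the contribution of the last site to $\chi_yG'_yG_xD(\bm b)/D(\bm a)$. The factor before the dot is the one needed to apply \eqref{row} to the first $n-1$ sites. Again we obtain \eqref{BA}.

\subsection{Degenerate $Q$-operators}\label{s:deg}

The kernel \eqref{A} contains $2n$ factors $c(x-s)[\zeta]^{s-x-1}$, with $\zeta=z_k-b_{k-1}$ or $w_k-b_{k-1}$. At $x=s$ each becomes $\delta^2(\zeta)$, the kernel of $[\hat p]^0$. Appendix~\ref{a:res} checks that no other singularity contributes, also inside the product $B(y)A(x)$. For $b_{k-1}=z_k=w_k$ all remaining factors cancel except $C_s$. So $A(s)=\int\dd^2b\,C_s(z_n,b)$, which is the number
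\[
A(s)=\pi\,c(2s-1)\qquad\text{or}\qquad
A(s)=\frac{[-1]^{s-\tilde g}\,[2\tilde\gamma]^{-2s}}{\GG(1-2s,\,1+s-\tilde g,\,s+\tilde g)}
\]
for one or two boundaries. The second value comes from \eqref{star}. In the same way $B(1-s)=\chi_{1-s}\,\bigl(A(s)\bigr)'$. From \eqref{gam} we have $\GG(\alpha,-\alpha)=-[-1]^\alpha/[\alpha]$ and $\GG(1+\alpha,1-\alpha)=-[-1]^\alpha[\alpha]$, whence $A(s)B(1-s)=-\mathcal N$ in both cases. The first equality in \eqref{key} now specializes to
\begin{equation}\label{Qpm}
Q_+(x)=-\frac{B(1-s)}{[x+1-s]}\,A(x),\qquad Q_-(y)=-\frac{A(s)}{[y+s]}\,B(y).
\end{equation}
Multiplying these two formulas gives \eqref{fact}.

\section{Baxter $Q$-operator}\label{s:Q}

\subsection{Commutativity of $Q$-operators}

We first deduce \eqref{QQ} from \eqref{key}. Fuglede's theorem \cite{Fug} states that a bounded operator which commutes with a bounded normal operator also commutes with its adjoint.

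Let $x,y$ lie in the strip, which is stable under $\star$. Complex conjugation primes the integrand of \eqref{A} and replaces $x$ by $x^\star$. So $A(y)^\dagger$ is a nonzero multiple of $B(y^\star)$, and \eqref{key} says that $A(x)$ commutes with $A(y)^\dagger$. Taking $x=y$ shows that $A(y)^\dagger$ is normal. By Fuglede's theorem $A(x)$ commutes with $A(y)$. Taking adjoints, the operators $B$ commute among themselves as well. This proves \eqref{QQ}.

It remains to prove the second equality in \eqref{key}. The kernel of $A(x)B(y)$ contains the right side of \eqref{row}, so it equals
\begin{equation}\label{AB}
\chi_y\,\nu\,\frac{\rho(\bm z)}{\rho(\bm w)}\int\Bigl[\frac{a_n-b_n}{a_0-b_0}\Bigr]^{x+y}
G'_y(\bm w|\bm a)\,Y_{-x}(\bm m|\bm a)\,Y'_{-y}(\bm m|\bm b)\,G_x(\bm z|\bm b).
\end{equation}
We compare this with \eqref{Qker} at fixed $\bm m$. Both split into $n+1$ integrals over the pairs $(a_k,b_k)$. Let $I_k(\bm z,\bm w)$ be the $k$-th integral in \eqref{Qker}, without the constants $c(\cdot)$. For $k<n$, the $k$-th integral in \eqref{AB} is $I_k(\bm w,\bm z)$. We claim that
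\begin{equation}\label{ratio}
\frac{I_0(\bm z,\bm w)}{I_0(\bm w,\bm z)}=\frac{\phi_s(w_1)}{\phi_s(z_1)}\,\eta_1,\qquad
\frac{I_k(\bm z,\bm w)}{I_k(\bm w,\bm z)}=\Bigl[\frac{z_k-z_{k+1}}{w_k-w_{k+1}}\Bigr]^{1-2s}\,\frac{\eta_{k+1}}{\eta_k}\quad(0<k<n),
\end{equation}
where $\eta_k=\bigl[(z_k-m_k)/(w_k-m_k)\bigr]^{x-y}$. The product of these ratios is $\eta_n\,\rho(\bm z)/\rho(\bm w)$. So we must prove \eqref{ratio}, and show that the last integrals, together with the constants $-[x+y]\,c(x+y-1)$ and $\chi_y$ and those in $\mathbb{K}_+$, $C_x$, $C'_y$, have the ratio $\eta_n^{-1}$.

\paragraph{The bulk.} For $0<k<n$ we have $I_k(\bm z,\bm w)=U(\bm z)V(\bm w)$, where
\begin{align*}
U(\bm z)&=\int\dd^2a\,[a-z_k]^{y-s}\,[a-z_{k+1}]^{-s-y}\,[a-m_{k+1}]^{s+x-1}\,[a-m_k]^{s-x-1},\\
V(\bm z)&=\int\dd^2b\,[b-m_{k+1}]^{y-s}\,[b-m_k]^{-s-y}\,[b-z_k]^{s+x-1}\,[b-z_{k+1}]^{s-x-1}.
\end{align*}
These are the two integrals in \eqref{inv}. Hence
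\[
\frac{U(\bm z)}{V(\bm z)}=\Bigl[\frac{z_k-z_{k+1}}{m_k-m_{k+1}}\Bigr]^{1-2s}\Bigl[\frac{z_{k+1}-m_{k+1}}{z_k-m_k}\Bigr]^{x-y},
\]
which gives the second formula in \eqref{ratio}.

\paragraph{The first end.} Dropping the subscript $1$, we have
\[
I_0(z,w)=\int\dd^2a\,\dd^2b\;\phi'_y(a)\,[z-a]^{-s-y}[m-a]^{s+x-1}[a-b]^{-x-y}[m-b]^{y-s}[w-b]^{s-x-1}\,\phi_x(b).
\]
The indices at $a$, and those at $b$, add up to $-2$. Under a M\"obius map of the five points $z,w,m,\pm\gamma$, both sides of the first formula in \eqref{ratio} therefore transform with the same weights: $\pm(1-2s+x-y)$ at $z,w$, and zero at the other points. So we may send $(-\gamma,m,\gamma)$ to $(0,1,\infty)$. The claim becomes $I_0(z,w)=\eta\,[z/w]^{g-s}I_0(w,z)$.

Put $b=a/r$. The powers of $[a]$ cancel, and a four-point integral remains:
\begin{equation}\label{I0}
I_0(z,w)=\int\frac{\dd^2r\;[r]^{x+g-1}}{[r-1]^{x+y}}\int\dd^2a\,[a-z]^{-s-y}[a-1]^{s+x-1}[a-r]^{y-s}[a-rw]^{s-x-1}.
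\end{equation}
Applying \eqref{inv} with the points $(z,1,r,rw)$, we find
\[
I_0(z,w)=\eta\int\frac{\dd^2r\;[r]^{y+g-1}}{[rw-z]^{x+y}}\int\dd^2a\,[a-r]^{-s-y}[a-rw]^{s+x-1}[a-z]^{y-s}[a-1]^{s-x-1}.
\]
The substitution $a\to rw/a$ moves the points $(r,rw,z,1)$ to $(w,1,rw/z,rw)$ and produces the factor $[r]^{x-y}[w]^{s+x}[z]^{y-s}$. After $r\to rz/w$ we obtain \eqref{I0} with $z$ and $w$ exchanged, multiplied by $\eta\,[z/w]^{g-s}$, as claimed.\footnote{In the variables $(a,b)$ these substitutions compose to the quadrirational map $F_{\rm I}$ of \cite{ABS}. Maps of this kind are known to preserve families of generalized beta laws \cite{SU}. Neither fact is used here.}

\paragraph{The last end.} For two boundaries, the two quantities to be compared are
\[
\pi^{-2}I_n(\bm z,\bm w)\qquad\text{and}\qquad\pi^{-2}\,\frac{\psi_{-s}(w_n)}{\psi_{-s}(z_n)}\,I_n(\bm w,\bm z).
\]
Now $I_n$ is $I_0$ with $(x,y,\gamma,g)$ replaced by $(-x,-y,\tilde\gamma,1-\tilde g)$. So their ratio is $\eta_n^{-1}$ by the formula just proved.

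For one boundary, the first quantity is \eqref{end} with $(a,b,\xi)=(w_n,z_n,m_n)$. In the second, the delta functions set $a_n=w_n$ and $b_n=z_n$. Without the subscript $n$, they are
\[
\omega\,[w-z]^{x+y}[m-w]^{s-y-1}[m-z]^{-s-x}\qquad\text{and}\qquad
\omega\,[w-z]^{x+y}[m-w]^{s-x-1}[m-z]^{-s-y}.
\]
The ratio is again $\eta_n^{-1}$. This completes the proof of \eqref{key}.

\subsection{Commutation with the transfer matrix}\label{s:t}

Both \eqref{Qt} and \eqref{Bax} follow from
\begin{align}
A(x)\,t(u)&=t(u)\,A(x),\label{At}\\
A(x)\,t(x)&=\delta_+(x)\,A(x+e)+\delta_-(x)\,A(x-e).\label{ABax}
\end{align}
To see this, write $\smat{a&b\\c&d}^\sharp=\smat{d&-b\\-c&a}$. Combined with the transposition $\top$ of the entries, this operation reverses products and sends $L\to L'$ and $K_\pm\to-K'_\pm$. Hence $t^\top=t'$ for two boundaries, and $t^\top=-t'$ for one. The coefficients $\delta_\pm$ are invariant under priming. So priming and transposing \eqref{At} and \eqref{ABax} gives
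\[
t(u)B(y)=B(y)t(u),\qquad t(y)B(y)=\delta_+(y)B(y+e)+\delta_-(y)B(y-e).
\]
For one boundary the extra sign is absorbed by $\chi_{y\pm e}=-\chi_y$. Now use $\QQ=-BA/[x+y]$. The antiholomorphic relations are proved in the same way, because \eqref{gam} has the analogue $c(\alpha+(0,1))=\imath(\bar\alpha+1)c(\alpha)$.

To prove \eqref{At}, write $L(u)=L(u+s-1,u-s)$, where
\[
L(u_1,u_2)=\mat{1&0\\z&u_2}E(-\partial)\mat{u_1&0\\-z&1},\qquad E(P)=\mat{1&P\\0&1}.
\]
For a string $\theta=(\alpha_1,\beta_1|\dots|\alpha_N,\beta_N)$ let $t_\theta=\tr K_+\tilde M_\theta K_-M_\theta$, with
\begin{align*}
M_\theta&=L_1(u-\beta_1,u-\alpha_1)\cdots L_N(u-\beta_N,u-\alpha_N),\\
\tilde M_\theta&=L_N(u+\alpha_N-1,u+\beta_N-1)\cdots L_1(u+\alpha_1-1,u+\beta_1-1).
\end{align*}
The string of $n$ pairs $(s,1-s)$ gives $t(u)$, and for it we write simply $M$ and $\tilde M$. The notation $O:\theta\to\vartheta$ means $O\,t_\theta=t_\vartheta\,O$. There are four elementary moves, of which the first two hold for $M_\theta$ and $\tilde M_\theta$ separately.

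\medskip\noindent
(a) \emph{$[\hat p_k]^{\beta_k-\alpha_k}$ exchanges $\alpha_k$ and $\beta_k$.} This is the intertwining property of Section~\ref{s:rep}.

\medskip\noindent
(b) \emph{$[z_{k,k+1}]^{\alpha_{k+1}-\beta_k}$ exchanges $\beta_k$ and $\alpha_{k+1}$.} The middle part of $L_1(u_1,\cdot)L_2(\cdot,u_2)$ is
\begin{equation}\label{link}
E(-\partial_1)\mat{u_1&0\\z_{21}&u_2}E(-\partial_2).
\end{equation}
Conjugation by $[z_{12}]^{u_1-u_2}$ conjugates the central matrix by $E\bigl((u_1-u_2)/z_{12}\bigr)$, which exchanges its diagonal entries.

\medskip\noindent
(c) \emph{$\phi_{\alpha_1}(z_1)$ sends $(\alpha_1,g)$ to $(1-\alpha_1,1-g)$.} Let $(u_0,\alpha_0,g_0)=(u-\frac12,\alpha_1-\frac12,g-\frac12)$ and $z=z_1$. Between the two factors $E(-\partial_1)$ stands the matrix
\[
X=\mat{(u_0+\alpha_0)(\gamma g_0+u_0z)&u_0(u_0^2-\alpha_0^2)\\-u_0(z^2-\gamma^2)&(u_0-\alpha_0)(\gamma g_0-u_0z)}.
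\]
Conjugation replaces it by $E(P)XE(P)$, where $P=\partial\log\phi_{\alpha_1}=2(\alpha_0z+\gamma g_0)/(z^2-\gamma^2)$. Since $PX_{21}=-\tr X$, the only effect is $(X_{11},X_{22})\to(-X_{22},-X_{11})$. This is the change of sign of $\alpha_0$ and $g_0$.

\medskip\noindent
(d) \emph{For two boundaries, $\psi_{\beta_N-1}(z_N)$ sends $(\beta_N,\tilde g)$ to $(1-\beta_N,1-\tilde g)$. For one boundary, the identity operator sends $(\alpha_N,\beta_N)$ to $(1-\beta_N,1-\alpha_N)$.} Let $\tilde L$ and $L$ be the two matrices of the last site, and $T$ the product between them. The entries of $T$ commute with theirs, so $t_\theta=\tr\tilde L^\sharp K_+^\sharp L^\sharp T^\sharp$. Here $L(u_1,u_2)^\sharp=-L(-u_2-1,-u_1-1)$, and $-K_+^\sharp(u)$ is $K_-(-u)$ with parameters $(\tilde\gamma,1-\tilde g)$. The first claim is thus (c) for the pair $(1-\beta_N,1-\alpha_N)$. The second substitution merely exchanges $\tilde L^\sharp$ and $L^\sharp$, which differ by a scalar and so commute.

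\medskip
Reading the kernel \eqref{A} factor by factor, we have, up to a constant,
\begin{equation}\label{word}
A(x)\propto\mathcal C\,\tilde{\mathcal K}_{n+1}\,\mathcal R_{n,n-1}\cdots\mathcal R_{21}\,\mathcal K_1\,F,\qquad
F=\mathcal R_{12}\cdots\mathcal R_{n,n+1}.
\end{equation}
Here $F$ acts on functions independent of $z_{n+1}$, the operator $\mathcal C$ sets $z_{n+1}=z_n$, and
\[
\mathcal R_{ij}=[z_{ij}]^{1-2s}[\hat p_i]^{x-s}[z_{ij}]^{x+s-1},\qquad
\mathcal K=\phi_s^{-1}[\hat p]^{x-s}\phi_x,\qquad
\tilde{\mathcal K}=\psi_{-s}^{-1}[\hat p]^{-x-s}\psi_x .
\]
For one boundary $\tilde{\mathcal K}=1$, and \eqref{word} is the form of $Q_+$ found in \cite{KA}. Each of these operators consists of three moves and leaves $g,\tilde g$ unchanged:
\begin{align*}
\mathcal R_{k,k+1}&:\ (s,1-s|x,*)\to(s,x|1-s,*)\to(x,s|1-s,*)\to(x,1-s|s,*),\\
\mathcal K_1&:\ (x,1-s)\to(1-x,1-s)\to(1-s,1-x)\to(s,1-x),\\
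\mathcal R_{k+1,k}&:\ (*,1-x|s,1-s)\to(*,s|1-x,1-s)\to(*,s|1-s,1-x)\to(*,1-s|s,1-x),\\
\tilde{\mathcal K}_{n+1}&:\ (s,x+1)\to(s,-x)\to(-x,s)\to(-x,1-s).
\end{align*}
For one boundary the last line is accomplished by the single move (d).

Append to the chain a site with the pair $(x,x+1)$. On functions independent of $z_{n+1}$, its matrices in $M_\theta$ and $\tilde M_\theta$ act as the scalars $u-x$ and $u+x$. The operator $F$ takes the extended string to
\[
\vartheta=(x,1-s|s,1-s|\dots|s,1-s|s,x+1),
\]
and the following factors take $\vartheta$ to $(s,1-s|\dots|s,1-s|s,1-x|{-x},1-s)$. Finally, multiplying out \eqref{link} with diagonal entries $v-1,v$ and restricting to coinciding points gives
\[
\mathcal C\,L_i(v-1,u_2)\,L_j(u_1,v)=v\,L_n(u_1,u_2)\,\mathcal C,\qquad\{i,j\}=\{n,n+1\}.
\]
This applies to $M_\theta$ with $v=u+x$ and to $\tilde M_\theta$ with $v=u-x$, and restores the original chain. Hence $(u^2-x^2)\,A(x)t(u)=(u^2-x^2)\,t(u)A(x)$, which is \eqref{At}.

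\subsection{Baxter equations}\label{s:bax}

Normalize $F$ to have the kernel $D(\bm b)Y_x(\bm w|\bm b)$, and let $G$ have the kernel $G_x(\bm z|\bm b)$. Then $A(x)=c(x-s)^{2n}\rho\,GF$. Since $F$ involves only the moves (a) and (b), we have $(u+x)F\tilde M=\tilde M_\vartheta F$. At $u=x$ it follows that
\begin{equation}\label{half}
2x\,GF\,t(x)=\tr\bigl[K_+\,(G\tilde M_\vartheta)\,K_-\,(FM)\bigr],
\end{equation}
where $\tilde M_\vartheta=L_{b_n}(x+s-1,2x)\,L_{b_{n-1}}(x)\cdots L_{b_1}(x)\,L_{b_0}(2x-1,x-s)$.

The kernel of $G$ is a product of functions of the separate variables $b_k$, and the kernel of $F$ is a product of functions of the separate variables $w_k$. So every $L$-operator in \eqref{half} acts, to the left, on its own function $f=f_x$ of one variable. Integration by parts replaces $f(w)L(u_1,u_2)$ by the numerical matrix $f\ell$, where
\[
\ell=Z_w\mat{u_1&\partial\log f\\0&u_2+1}Z_w^{-1},\qquad Z_w=\mat{1&0\\w&1}.
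\]
Let $v(w)$ be the first column of $Z_w$. Direct multiplication shows that
\begin{equation}\label{PG}
\partial\log f=\frac{u_1}{w-b}-\frac{u_2+1}{w-a}\qquad\Longrightarrow\qquad
\ell\,v(b)=(u_2+1)\,\frac{w-b}{w-a}\,v(a).
\end{equation}
If a matrix $X$ maps $v(b)$ to a multiple of $v(a)$, then $Z_a^{-1}XZ_b$ is upper triangular. Its first diagonal entry is that multiple, and the second is fixed by $\det X$. In this way we obtain the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{variable}&X&b\to a&\text{first entry}&\text{second entry}\\ \hline
w_k&f\ell&b_k\to b_{k-1}&(x+1-s)f_{x+e}&(x+s-1)f_{x-e}\\
b_0&f\ell K_-&b_0\to z_1&-(x-\frac12)(x+1-s)f_{x+e}&2\gamma^2(x-g)(x+g-1)f_{x-e}\\
b_1,\dots,b_{n-1}&f\ell&z_k\to z_{k+1}&(x+1-s)f_{x+e}&(x+s-1)f_{x-e}\\
b_n&K_+f\ell&z_n\to b_n&-2\kappa_+f_{x+e}&(x+\frac12)(x+s-1)\kappa_-f_{x-e}
\end{array}
\]
The first and third rows are \eqref{PG} itself.

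For the second row, put $b=b_0$ and write $K_-v(b)=\lambda v(\hat b)$. Then
\[
\lambda(b-\hat b)=(x-\tfrac12)(b^2-\gamma^2),\qquad \partial\log\phi_x(b)=\frac{2x-1}{b-\hat b}.
\]
So \eqref{PG} gives $\ell K_-v(b)=(x-\frac12)(x+1-s)\frac{b^2-\gamma^2}{b-z_1}\,v(z_1)$. Also $\det K_-=-\gamma^2(x-g)(x+g-1)$.

For the last row, put $b=b_n$, so that $f=C_x(z_n,b)$. With two boundaries write $K_+^\sharp v(b)=\lambda v(\hat b)$. Then
\[
\lambda(b-\hat b)=(x+\tfrac12)(b^2-\tilde\gamma^2),\qquad \partial\log\psi_x(b)=-\frac{2x+1}{b-\hat b}.
\]
Since $K_+K_+^\sharp=\det K_+=\kappa_+$, formula \eqref{PG} gives $K_+\ell\,v(z_n)=2\kappa_+\frac{b-z_n}{b^2-\tilde\gamma^2}\,v(b)$. With one boundary, $(z_n-b)f=0$ and $(z_n-b)\partial_bf=f$. Hence $Z_b^{-1}(f\ell)Z_{z_n}$ is upper triangular with diagonal entries $(x+s)f$ and $(2x+1)f$. By \eqref{gam} these are the entries in the table.

The arrows of the table form a closed path
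\[
b_n\to\dots\to b_0\to z_1\to\dots\to z_n\to b_n .
\]
So all the matrices $Z$ cancel in \eqref{half}, and the trace is the product of the first entries plus the product of the second entries:
\begin{align*}
2x\,(GF)_x\,t(x)={}&(2x-1)\,\kappa_+\,(x+1-s)^{2n}\,(GF)_{x+e}\\
&+(2x+1)\,\kappa_-\,\gamma^2(x-g)(x+g-1)(x+s-1)^{2n}\,(GF)_{x-e}.
\end{align*}
Multiplying by $c(x-s)^{2n}\rho$ and using \eqref{gam}, we obtain \eqref{ABax}. The theorem is proved.

\section{Conclusion}

The general transfer matrix and the two products $B(y)A(x)$ and $A(x)B(y)$ are the same integral written in three systems of coordinates, up to one beta integral when an end of the chain is free. This gives the factorization \eqref{fact} and, through Fuglede's theorem, the commutativity \eqref{QQ}. The relations with $t(u)$ concern a single one-parameter operator. By \eqref{Qpm}, the proof also shows that $Q_+(x)$ and $Q_-(y)$ are commuting bounded normal operators in the strip. They therefore have a joint spectral resolution in $\mathrm{L}^2(\mathbb{C}^n)$.

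\appendix

\section{Convergence of the integrals}

\subsection{Boundedness}\label{a:bound}

Let $\lambda_j\ge0$ and $\sum_j\lambda_j=2+\epsilon$, with $0<\epsilon<\min(\lambda_1,\lambda_2)$. Then, uniformly in all the points,
\begin{equation}\label{est}
\int\dd^2w\prod_j|w-q_j|^{-\lambda_j}\lesssim|q_1-q_2|^{-\epsilon}.
\end{equation}
To prove this, scale to $|q_1-q_2|=2$. By symmetry it suffices to integrate over $|w-q_1|\ge1$. The product of the factors with $j>1$ is at most $\sum_{j>1}|w-q_j|^{-\beta}$, where $\beta=2+\epsilon-\lambda_1<2$. The $j$-th term contributes at most $\int_{|w|\le1}|w|^{-\beta}+2\int_{|w|\ge1}|w|^{-2-\epsilon}$, which is finite.

Now let $|\re x|<\frac12$. Put $\mu_\pm=1\pm2\re x$, $d(z)=\min_\pm|z\pm\gamma|$ and $\tilde d(z)=\min_\pm|z\pm\tilde\gamma|$. In \eqref{A}, the functions $\rho$, $D$ and $\psi_{-s}$ have modulus one, and
\[
\bigl|[\zeta]^{s\mp x-1}\bigr|=|\zeta|^{-\mu_\pm},\qquad|\phi_x|\lesssim d^{-\mu_-},\qquad|\psi_x|\lesssim\tilde d^{-\mu_+}.
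\]
Replacing the integrand by its modulus gives, for both chains, a symmetric kernel $S(\bm z,\bm w)$. By the Schur test, it defines a bounded operator if $Sh\lesssim h$ for some positive, almost everywhere finite function $h$. Take $0<2\epsilon<\min\mu_\pm$ and
\[
h(\bm w)=d(w_1)^{-\epsilon}\prod_{k=1}^{n-1}|w_k-w_{k+1}|^{-\epsilon},
\]
with the additional factor $\tilde d(w_n)^{-\epsilon}$ for two boundaries. Inside integrals we bound a negative power of $d$ or $\tilde d$ by the sum of the two corresponding powers.

For one boundary, integrate over $w_n,\dots,w_1$ in this order. By \eqref{est} the result is $\lesssim\prod_{k=1}^n|b_{k-1}-b_k|^{-\epsilon}$, where $b_n=z_n$. Then integrate over $b_0,\dots,b_{n-1}$ in this order. By \eqref{est} these integrals give $d(z_1)^{-\epsilon}$, $|z_1-z_2|^{-\epsilon}$, \dots, $|z_{n-1}-z_n|^{-\epsilon}$, whose product is $h(\bm z)$.

For two boundaries, the integral over $w_n$ gives $|b_{n-1}-b_n|^{-2\epsilon}$ instead. We integrate over $b_n$ before the other $b_k$:
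\[
\int\dd^2b_n\;\tilde d(b_n)^{-\mu_+}\,|z_n-b_n|^{-\mu_-}\,|b_{n-1}-b_n|^{-2\epsilon}\lesssim\tilde d(z_n)^{-\epsilon}\,|b_{n-1}-z_n|^{-\epsilon}.
\]
This follows from \eqref{est} after multiplication by $|b_{n-1}-z_n|^\epsilon\le|b_{n-1}-b_n|^\epsilon+|b_n-z_n|^\epsilon$. The remaining steps are unchanged.

\subsection{The point $x=s$}\label{a:res}

Consider the integral \eqref{BA} with $y$ in the strip and $x\to s$. The indices at each integration point add up to $-2$, so infinity is an ordinary point. Resolve the singularities by blowing up the collisions of points \cite{FM}. The exponent $\lambda$ attached to a colliding set $\Sigma$ has
\[
\re\lambda+1=|\Sigma|-1+\sum\re\alpha,
\]
the sum being over the factors which join points of $\Sigma$. Call this number the degree of $\Sigma$. A collision of positive degree is integrable, and by Appendix~\ref{a:bound} all degrees in $B(y)$ are positive.

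At $x=s$, the $2n$ factors named in Section~\ref{s:deg} and the two factors of $\psi_s$ have $\re\alpha=-1$, and they form a forest. The other factors of $A$ have $\re\alpha=0$, and those of $B$ have $\re\alpha\le0$. So the degree of $\Sigma$ does not increase if we merge $b_{k-1}$ and $w_k$ with $m_k$ and, for two boundaries, delete $b_n$. What remains is a set of points of $B(y)$. Hence the degree is positive unless $\Sigma=\{b_n,\pm\tilde\gamma\}$ or $\Sigma\subset\{m_k,b_{k-1},w_k\}$, and the limit can be computed away from all other collisions.

The sets $\{b_n,\pm\tilde\gamma\}$ give no pole, since $\tilde g\ne s,1-s$. In a triple, $m_k-b_{k-1}$ and $w_k-b_{k-1}$ are independent coordinates, and we get the product of two delta functions.

Only the last triple $(m,b,w)$ of the one-boundary chain contains further factors, namely $[b-m]^{1-2s}[w-m]^{s+x-1}$. There we substitute $w-b=r(m-b)$. Together with the Jacobian, the four factors become
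\[
[m-b]^{s-x-1}\,[r]^{s-x-1}\,[1-r]^{s+x-1}.
\]
The exponent at $r=\infty$ is $-2s$, which is not a pole since $s\ne\frac12$. After multiplication by $c(x-s)^2$ the limit is thus $\delta^2(m-b)\,\delta^2(r)$, as used in Section~\ref{s:deg}. The point $y=1-s$ is treated by priming and transposition.

\end{document}
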